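\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{braket}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{Classical computation of expectation values at arbitrary order in momentum in continuous variable quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give classical algorithms for the expectation values of polynomial observables in continuous variable circuits whose Heisenberg-evolved observable has arbitrary order in momentum. The circuits act on $N$ modes and may contain polynomially many non-Gaussian phase gates of bounded degree. The cost is governed by the number $c$ of single-mode Gaussian gates, such as Fourier gates, that feed momentum into position. For observables of bounded degree and any input wave function that can be sampled and differentiated, we construct an unbiased Monte Carlo estimator which costs $2^{O(c^2)}\poly(N)$ per sample and whose variance never exceeds the quantum variance. For Gaussian inputs and cubic phase gates we compute the expectation value exactly in time $2^{O(c^2)}\poly(N)$, where the best earlier bound was $N^{O(2^c)}$. Two reductions limit further progress. With single-photon inputs, exact computation is $\#$P-hard already for $c\le\log_2N$. With vacuum inputs, lowering the exponent to $c^{2-\epsilon}$ would count the solutions of 3-SAT formulas of size $n$ in time $2^{O(n^{1-\epsilon/2})}$.
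\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the origin of quantum speedup has been learned from circuits that fail to provide it. The Gottesman-Knill theorem \cite{Gottesman} shows that highly entangling qubit circuits can be classically easy, and Gaussian circuits play the same role for continuous variables (CV) \cite{Bartlett}. Efficient simulation extends to processes whose quasiprobability distributions have little or no negativity \cite{Mari,Veitch,Pashayan}, and to some with a large amount of it \cite{Garcia}. On the other side, Gaussian gates together with the cubic phase gate form the standard model of CV quantum computation \cite{Lloyd}. It is natural to ask how far into this model a classical computer can go when the task is to find an expectation value.

Budiyono and Dipojono \cite{BD} approached this question with the epistemically restricted (ER) phase space representation of Ref.~\cite{BR}. Their Monte Carlo algorithm accepts non-Gaussian inputs and gates. It requires the observable to be at most quadratic in momentum after the Heisenberg evolution, and it assumes that the variance of the estimator is finite. Upreti and Chabaud \cite{UC} later reached higher orders by expanding the evolved observable in all the quadratures. For an observable of degree $d$, and an $N$-mode circuit of displaced orthogonal gates, cubic phase gates and $c$ single-mode rotations, their algorithm takes time $O(N^{d2^{c+1}})$ plus a polynomial in the circuit size. This is efficient for constant $c$. They asked whether logarithmic $c$ is also tractable, as it is for the number of Hadamard gates in a qubit circuit, and expected a positive answer.

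Here we remove the restriction on the order in momentum without paying for an expansion in all the quadratures. Every gate that feeds momentum into position is replaced by a translation of formal length. The circuit then moves a single classical trajectory, and the quantum result is a finite combination of Taylor coefficients along that trajectory. The number of formal variables is set by $c$ and not by $N$. This gives a Monte Carlo estimator with cost $2^{O(c^2)}\poly(N)$ per sample and at most the quantum variance, and an exact algorithm with the same cost for Gaussian inputs and cubic phase gates. Polynomial time thus extends from constant $c$ to $c=O(\sqrt{\log N})$, and logarithmic $c$ takes quasipolynomial time. We then show that the question of Ref.~\cite{UC} has a negative answer unless ${\rm P}={\rm P}^{\#{\rm P}}$, and that even for the vacuum input the power of $c$ in our exponent cannot be lowered without a similar saving for 3-SAT.

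\section{Phase space sampling and the local value of an observable}

We set $\hbar=1$ and write $q=(q_1,\dots,q_N)^{\rm T}$ and $\hat p=-i\partial_q$. Wave functions are normalized and belong to the Schwartz space ${\cal S}$, which is preserved by all the gates and observables below.

The algorithm of Ref.~\cite{BD} writes $\psi=\sqrt\rho\,e^{iS}$, draws $q$ from $\rho$, draws an independent real $\xi$ of mean zero and variance one, and assigns the momentum
\begin{equation}
p=\partial_qS+\frac{\xi}{2}\frac{\partial_q\rho}{\rho}={\rm Re}\,\frac{\hat p\psi}{\psi}-\xi\,{\rm Im}\,\frac{\hat p\psi}{\psi}.
\label{ER}
\end{equation}
Averaging a function $O(q,p)$ of at most second order in $p$ reproduces the expectation value of a suitably ordered operator \cite{BR}. The variance, however, can diverge. For a single photon, $\rho\propto q^2e^{-q^2}$ and $p=\xi(1/q-q)$. The estimator of $\braket{\hat p^2}$ then has a second moment proportional to $\int{\rm d}q\,(1/q-q)^4q^2e^{-q^2}=\infty$.

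Equation (\ref{ER}) is built from the weak value of $\hat p$. We use instead the weak value of the whole observable. For a Hermitian operator $\hat X$ defined on $\psi$, let
\begin{equation}
X_{\rm loc}(q)\doteq{\rm Re}\,\frac{(\hat X\psi)(q)}{\psi(q)},
\label{local}
\end{equation}
which exists with probability one when $q$ is drawn from $|\psi|^2$. Its mean is ${\rm Re}\int{\rm d}^Nq\,\psi^*\hat X\psi$, and its second moment is at most $\int{\rm d}^Nq\,|\hat X\psi|^2$. This proves a standard fact of variational Monte Carlo.\\
{\bf Theorem 1} (local estimator; see, e.g., Ref.~\cite{Foulkes}):\\
If $q$ is drawn from $|\psi|^2$, then
\begin{equation}
\E X_{\rm loc}=\braket{\psi|\hat X|\psi},\qquad{\rm Var}\,X_{\rm loc}\le\sigma^2\doteq\|\hat X\psi\|^2-\braket{\psi|\hat X|\psi}^2.
\label{variance}
\end{equation}

For the single photon, the local value of $\hat p^2$ is simply $3-q^2$. We shall take $\hat X=\hat U^\dagger\hat O\hat U$ for a circuit $\hat U$, so that $\sigma^2$ is the quantum variance of $\hat O$ in the output state. By Chebyshev's inequality and a median of sample means, $O(\epsilon^{-2}\log(1/\delta))$ samples give error at most $\epsilon\sigma$ with probability $1-\delta$. This is the same guarantee as for running the circuit and measuring $\hat O$. The difficulty lies in evaluating Eq.~(\ref{local}), since an operator of order $K$ on $N$ modes can involve $\binom{N+K}{K}$ different derivatives.

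We shall evaluate it with power series in $2m$ variables, truncated above total degree $2K$, where $m,K\ge1$. Such a series has
\begin{equation}
\Omega_m\doteq\binom{2K+2m}{2m}\le\min\big\{(2K+1)^{2m},\,(2m+1)^{2K}\big\}
\label{Omega}
\end{equation}
coefficients, and sums, products and exponentials of series cost $\poly(\Omega_m)$ arithmetic operations \cite{Griewank}. Adapting Refs.~\cite{Nest,BD}, we call $\psi$ \emph{tractable} if (a) $|\psi|^2$ can be sampled at cost $\poly(N)$, and (b) given a vector $Q(z)$ of $N$ real truncated series, the truncated Taylor series of $\psi(Q(z))$ can be computed at cost $\poly(N,\Omega_m)$. Condition (b) holds whenever $\psi$ is given by a program of $\poly(N)$ additions, multiplications and exponentials, because the program can be run on series. Gaussian states are tractable, and so are products of fixed few-mode states such as Fock states, cat states and grid states with finitely many peaks. As in Ref.~\cite{BD}, sampling and arithmetic are taken to be exact in the Monte Carlo statements.

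\section{Computing the expectation values at arbitrary order in momentum}
\label{algorithms}

We first specify the circuits. A \emph{position block} is a unitary of the form
\begin{equation}
(\hat M\phi)(q)=|\det\partial_qF|^{1/2}\,e^{iV(q)}\,\phi(F(q)),
\label{block}
\end{equation}
where $V$ is a real polynomial and $F$ is a polynomial bijection of ${\mathbb R}^N$ with a polynomial inverse. The determinant is then a nonzero constant. By the chain rule,
\begin{equation}
\hat M^\dagger\hat q\hat M=F^{-1}(\hat q),\qquad
\hat M^\dagger\hat p_n\hat M=(\partial_nV)\big(F^{-1}(\hat q)\big)+\sum_m(\partial_nF_m)\big(F^{-1}(\hat q)\big)\,\hat p_m.
\label{blockH}
\end{equation}
Let $g\ge2$ bound the total degree of these polynomials. The block is \emph{affine} if $F$ is affine, in which case the bound means $\deg V\le g+1$. Any sequence of displacements, squeezers along $q$, real beam splitters, SUM gates and phase gates of degree at most three is a single affine block with $g=2$.

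A \emph{momentum gate} is $\exp(-it_j\hat P_j^2/2)$, where $\hat P_j\doteq v_j\cdot\hat p$, $v_j\in{\mathbb R}^N$ and $t_j\in{\mathbb R}$. It fixes $\hat p$ and maps $\hat q\mapsto\hat q+t_jv_j\hat P_j$. We consider
\begin{equation}
\hat U=\hat M_L\hat T_L\hat M_{L-1}\cdots\hat T_1\hat M_0,
\label{circuit}
\end{equation}
where the $\hat M_l$ are position blocks and each layer $\hat T_l$ is a nonempty product of momentum gates. The total number of momentum gates is $c\ge L$. The observable $\hat O$ is a Hermitian linear combination of monomials $\hat q^\alpha\hat p^\beta$, each of degree at most $d$ and acting on at most $k\le d$ modes. The list of monomials, the list of gates, and programs of additions and multiplications for all $V_l$, $F_l$ and $F_l^{-1}$, have total length $\poly(N)$.

Every Gaussian gate fits this form. Let $\Sigma$ be its symplectic matrix, with $\hat q\mapsto A\hat q+B\hat p$ up to a displacement. Since $AB^{\rm T}$ is symmetric, $(A+iB)(A+iB)^\dagger=AA^{\rm T}+BB^{\rm T}$ is positive definite. Hence $\det(A+\lambda B)$ is a nonzero polynomial in $\lambda$, and it is nonzero at some $\lambda\in\{0,\dots,N\}$. The matrix $Y=(A+\lambda B)^{-1}B$ is symmetric because $(A+\lambda B)B^{\rm T}$ is, and
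\begin{equation}
\Sigma=\begin{pmatrix}A+\lambda B&0\\ \ast&\ast\end{pmatrix}
\begin{pmatrix}I&Y\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-\lambda I&I\end{pmatrix}.
\label{Gauss}
\end{equation}
The outer factors, together with the displacement, are affine blocks with quadratic phases. Completing squares gives $Y=\sum_jt_jv_jv_j^{\rm T}$ with ${\rm rank}\,B$ terms, using only rational operations. A Gaussian gate therefore costs one layer of ${\rm rank}\,B$ momentum gates. In particular, a single-mode rotation costs at most one momentum gate.

Conjugation by a block multiplies the total degree of an operator by at most $g$, and conjugation by a layer does not increase it. The degree of $\hat X=\hat U^\dagger\hat O\hat U$, and hence its order in momentum, is thus at most
\begin{equation}
K\doteq d\,g^{L+1}.
\label{K}
\end{equation}
We use this $K$ in Eq.~(\ref{Omega}). Exponential growth does occur: after $L$ alternations of $e^{i\hat q^3/3}$ and $e^{-i\hat p^2/2}$, the evolved position contains $\hat p^{2^{L-1}}$.

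First, suppose that all the blocks are affine. Moving their affine substitutions to the output end gives
\begin{equation}
\hat U=\hat G\,e^{i\tilde V_L(\hat q)}\,\tilde T_L\cdots\tilde T_1\,e^{i\tilde V_0(\hat q)}.
\label{comoving}
\end{equation}
Here $\hat G$ is an affine block without phase, each $\tilde V_l$ is $V_l$ composed with an affine map, and $\tilde T_l$ consists of momentum gates with transformed directions $\tilde v_j$. We call
\begin{equation}
r\doteq\dim{\rm span}\{\tilde v_1,\dots,\tilde v_c\}\le\min\{c,N\}
\end{equation}
the \emph{momentum rank} of the circuit.

Fix a monomial of $\hat O$. Conjugation by $\hat G$ turns it into a product of affine functions of $\hat q$ and of powers of at most $k$ operators $v\cdot\hat p$. Let the columns of a matrix $E$ be a basis of the space spanned by these directions $v$ and the $\tilde v_j$, and let $m\le r+k$ be its dimension. Given the sampled point $q$, restrict every wave function $\phi$ to the plane through $q$ by forming $x\mapsto\phi(q+Ex)$, $x\in{\mathbb R}^m$. A function of position acts on the restriction by multiplication. If $v=E\nu$, then $v\cdot\hat p$ acts on it as $-i\nu\cdot\partial_x$. The corresponding momentum gate is a Fourier multiplier in $x$ alone, and so also acts within the plane. The contribution of the monomial to $(\hat X\psi)(q)$ is therefore the value at $x=0$ of an $m$-mode Heisenberg operator applied to $\psi(q+Ex)$.

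This operator has degree at most $K$ in the $2m$ generators $x$ and $\partial_x$, as does every operator met on the way to it. Store each one with the derivatives on the right, which takes at most $\Omega_{r+k}$ coefficients. The Leibniz rule multiplies two of them at cost $\poly(\Omega_{r+k})$. Conjugation by a phase or a layer is a substitution for the generators, and needs at most $K$ products per monomial. The restricted phases $\tilde V_l(q+Ex)$ are found by running their programs on series, and condition (b) supplies the derivatives of $\psi(q+Ex)$ at $x=0$. Summing over the monomials and using Theorem 1, we obtain the following.\\
{\bf Theorem 2}:\\
Let $\psi$ be tractable, and let $\hat U$ in Eq.~(\ref{circuit}) have affine blocks and momentum rank $r$. Then $\braket{\psi|\hat U^\dagger\hat O\hat U|\psi}$ has an unbiased classical estimator with variance at most $\sigma^2$ and cost $\poly(N,\Omega_{r+k})$ per sample.

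The two bounds in Eq.~(\ref{Omega}) identify several efficient regimes.\\
{\bf Corollary 3}:\\
For bounded $g$, the cost per sample in Theorem 2 is $\poly(N)$ in each of the following cases: (i) $d$ and $L$ are bounded; (ii) $r$ and $k$ are bounded, $d=\poly(N)$ and $L=O(\log N)$; (iii) $d$ is bounded and $c=O(\sqrt{\log N})$.

By Eq.~(\ref{Gauss}), case (i) includes arbitrary Gaussian circuits with quadratic observables, which is the setting of Theorem 2 of Ref.~\cite{BD}. Case (ii) includes logarithmically many rotations on a fixed set of modes, interleaved with arbitrary cubic phases coupling all $N$ modes. There the order in momentum may be polynomial in $N$.

Next, we allow nonlinear maps $F_l$, such as that of the gate $e^{i\hat q_1\hat q_2\hat p_3}$. The dynamics no longer stays in a plane, and we proceed differently. Fix a monomial again, let $\hat U_\tau$ be the circuit with every $t_j$ replaced by $\tau t_j$, and put $\hat X(\tau)=\hat U_\tau^\dagger\hat q^\alpha\hat p^\beta\hat U_\tau$. When the backward evolution reaches the $l$th layer from the output, the operator has degree at most $dg^l$. That layer substitutes for $\hat q$ an expression affine in $\tau$, and so raises the degree in $\tau$ by at most $dg^l$. Hence $\hat X(\tau)$ is a polynomial in $\tau$ of degree at most
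\begin{equation}
d(g+\dots+g^L)\le K-d.
\label{taudegree}
\end{equation}
Its value at $\tau=1$ is exactly the sum of its Taylor coefficients at $\tau=0$ up to this order.

To find these coefficients, let $\hat M(s)$, $s\in{\mathbb R}^c$, be the circuit with the $j$th momentum gate replaced by the translation $e^{is_j\hat P_j}$, and define
\begin{equation}
\hat W(z)\doteq\hat M(s')^\dagger\,e^{ia\cdot\hat q}\,e^{ib\cdot\hat p}\,\hat M(s),\qquad
{\cal D}\doteq\frac i2\sum_{j=1}^ct_j\big(\partial_{s_j}^2-\partial_{s'_j}^2\big).
\label{W}
\end{equation}
The vectors $a$ and $b$ are supported on the modes of the monomial, so $z=(s,s',a,b)$ has at most $2(c+k)$ components. Each factor that depends on $\tau$ or $z$ multiplies the wave function, or its Fourier transform, by a polynomial phase. These factors act smoothly on ${\cal S}$ in their parameters, and the product rule applies.

The coefficient of $\tau^n$ in $\hat X(\tau)\psi$ is thus a sum over nonnegative integers with $\sum_j(n_j+n'_j)=n$. In each term the $j$th gate is replaced by $(-it_j\hat P_j^2/2)^{n_j}/n_j!$ and its adjoint by $(it_j\hat P_j^2/2)^{n'_j}/n'_j!$. Now
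\begin{eqnarray}
\big(-it_j\hat P_j^2/2\big)^{n_j}&=&\big(it_j\partial_{s_j}^2/2\big)^{n_j}\,e^{is_j\hat P_j}\big|_{s_j=0},\nonumber\\
\big(it_j\hat P_j^2/2\big)^{n'_j}&=&\big(-it_j\partial_{s'_j}^2/2\big)^{n'_j}\,e^{-is'_j\hat P_j}\big|_{s'_j=0},
\end{eqnarray}
and the multinomial theorem collects these derivatives into ${\cal D}^n/n!$. The monomial itself is produced by differentiating in $a$ and $b$. With Eq.~(\ref{taudegree}) we arrive at the finite formula
\begin{equation}
\hat U^\dagger\hat q^\alpha\hat p^\beta\hat U\psi=(-i\partial_a)^\alpha(-i\partial_b)^\beta\sum_{n=0}^{K-d}\frac{{\cal D}^n}{n!}\,\hat W(z)\psi\,\Big|_{z=0}.
\label{master}
\end{equation}
Only derivatives of total order at most $2K$ occur.

The operator $\hat W(z)$ is a product of position blocks whose constant Jacobian factors cancel. Therefore
\begin{equation}
(\hat W(z)\psi)(q)=e^{i\Phi(q,z)}\,\psi\big(Q(q,z)\big).
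\label{trajectory}
\end{equation}
To compute $Q$ and $\Phi$, start from $(Q,\Phi)=(q,0)$, read the factors of $\hat W(z)$ from left to right, and apply
\begin{eqnarray}
\hat M_l^\dagger&:&(Q,\Phi)\mapsto\big(F_l^{-1}(Q),\ \Phi-V_l(F_l^{-1}(Q))\big),\nonumber\\
\hat M_l&:&(Q,\Phi)\mapsto\big(F_l(Q),\ \Phi+V_l(Q)\big),\nonumber\\
e^{iv\cdot\hat p}&:&(Q,\Phi)\mapsto(Q+v,\ \Phi),\nonumber\\
e^{ia\cdot\hat q}&:&(Q,\Phi)\mapsto(Q,\ \Phi+a\cdot Q),
\label{updates}
\end{eqnarray}
where $v$ is $-s'_jv_j$, $b$ or $s_jv_j$. This is one classical trajectory, run forward through the circuit and back again. At a sampled point $q$, it takes $\poly(N)$ operations on series in $z$ truncated above degree $2K$. Condition (b) then gives the series of Eq.~(\ref{trajectory}), and Eq.~(\ref{master}) gives the contribution to $(\hat X\psi)(q)$. We have proved the following.\\
{\bf Theorem 4}:\\
Let $\psi$ be tractable, and let $\hat U$ be any circuit of the form (\ref{circuit}). Then $\braket{\psi|\hat U^\dagger\hat O\hat U|\psi}$ has an unbiased classical estimator with variance at most $\sigma^2$ and cost $\poly(N,\Omega_{c+k})$ per sample. For bounded $d$ and $g$, the cost is $2^{O(cL)}\poly(N)\le2^{O(c^2)}\poly(N)$.

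Finally, we show that sampling is unnecessary in the standard model. Let the blocks be affine with $\deg V_l\le3$, and let $\psi_0=\pi^{-N/4}e^{-q\cdot q/2}$ be the vacuum. Every point on the trajectory (\ref{updates}) is now affine in $(q,z)$, so $\Phi$ has total degree at most three in $(q,z)$. At $z=0$ the return path undoes the forward path, so $Q(q,0)=q$ and $\Phi(q,0)=0$. Every monomial of $\Phi$ thus contains a component of $z$, and
\begin{equation}
Q=q+\Delta(z),\qquad\Phi=q^{\rm T}\Theta(z)q+\mu(z)\cdot q+\varphi(z).
\label{quadratic}
\end{equation}
The vectors $\Delta$ and $\mu$, the symmetric matrix $\Theta$ and the scalar $\varphi$ are real polynomials of degree at most three that vanish at $z=0$. Their coefficients follow from Eq.~(\ref{updates}) in polynomial time.

Consequently $Z(z)\doteq\braket{\psi_0|\hat W(z)|\psi_0}$ is a Gaussian integral, however many cubic gates the circuit contains. With $J\doteq i\mu-\Delta$,
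\begin{eqnarray}
Z&=&\pi^{-N/2}\int{\rm d}^Nq\,\exp\big[-q^{\rm T}(I-i\Theta)q+J\cdot q-\tfrac12\Delta\cdot\Delta+i\varphi\big]\nonumber\\
&=&\det(I-i\Theta)^{-1/2}\exp\big[\tfrac14J^{\rm T}(I-i\Theta)^{-1}J-\tfrac12\Delta\cdot\Delta+i\varphi\big],
\end{eqnarray}
so that near $z=0$
\begin{equation}
\log Z=\sum_{n\ge1}\frac{{\rm tr}\,(i\Theta)^n}{2n}+\frac14\sum_{n\ge0}J^{\rm T}(i\Theta)^nJ-\frac12\Delta\cdot\Delta+i\varphi.
\label{logZ}
\end{equation}
Since $\Theta(0)=0$, only terms with $n\le2K$ survive the truncation. We compute them with $O(K)$ products of $N\times N$ matrices of series, and exponentiate. The inner product of Eq.~(\ref{master}) with $\psi_0$ then gives
\begin{equation}
\braket{\psi_0|\hat U^\dagger\hat q^\alpha\hat p^\beta\hat U|\psi_0}=(-i\partial_a)^\alpha(-i\partial_b)^\beta\sum_{n=0}^{K-d}\frac{{\cal D}^n}{n!}\,Z(z)\Big|_{z=0}.
\label{exact}
\end{equation}

The numbers involved stay short. Suppose that the gates and the observable are specified by rational coefficients of total length $\poly(N)$. The $t_j$ and the coefficients in Eq.~(\ref{quadratic}) then have $\poly(N)$ bits over a common denominator. Every number formed in Eqs.~(\ref{logZ}) and (\ref{exact}) is a sum of at most $2^{\poly(N,K)}$ terms. Up to a power of $i$, each term is a product of $O(K)$ of these coefficients and of $O(K)$ integers of size $O(K)$ or their reciprocals. Hence every number has $\poly(N,K)$ bits, and we obtain our main result.\\
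{\bf Theorem 5}:\\
Let $\hat U$ in Eq.~(\ref{circuit}) have affine blocks with phases of degree at most three. Then $\braket{\psi_0|\hat U^\dagger\hat O\hat U|\psi_0}$ can be computed exactly and deterministically with $\poly(N,\Omega_{c+k})$ arithmetic operations, and with $\poly(N,\Omega_{c+k})$ bit operations if the data are rational. For bounded $d$, the time is $2^{O(cL)}\poly(N)\le2^{O(c^2)}\poly(N)$.

The theorem covers all Gaussian inputs. A pure one is prepared from $\psi_0$ by an affine block with a quadratic phase, which is absorbed into $\hat M_0$, and a mixed one has a Gaussian purification. Photon loss and thermal noise can also be inserted anywhere without changing $c$ or $L$, since they are real beam splitters coupling to Gaussian ancillas. None of the theorems assumes a bound on the energy.

\section{Hardness of the expectation values with few Fourier gates}
\label{hardness}

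We now ask whether Theorem 5 can be extended or accelerated. Call a circuit \emph{elementary} if it consists of orthogonal gates, cubic phase gates $e^{i\gamma\hat q_1^3}$, and $c$ Fourier gates ($\hat q\mapsto\hat p$, $\hat p\mapsto-\hat q$ on one mode), with rational parameters. An orthogonal gate is a block with $V=0$ and $F$ an orthogonal matrix. These circuits belong to the class of Ref.~\cite{UC}. The task in this section is to find the mean output position of one mode to within absolute error one.

Elementary circuits can do arithmetic, by the mechanism behind the repeated squaring in Ref.~\cite{CJMM}. Take data modes with positions $y$, and $c$ ancillas in the vacuum with positions $q_1,\dots,q_c$. In step $j$, apply $\exp[i\hat q_j\Gamma_j(\hat y,\hat q_1,\dots,\hat q_{j-1})]$, where $\Gamma_j$ is a quadratic form with integer coefficients, and then apply a Fourier gate to ancilla $j$. The phase gate is elementary. Indeed, cubes of linear forms span the cubic forms, and rational points are dense on the unit sphere of ${\mathbb R}^3$. Each cubic monomial is therefore a fixed rational combination of cubes $(e\cdot q)^3$ with rational unit vectors $e$, and a rational reflection maps $e$ to the first axis.

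No earlier step touches ancilla $j$, no later step changes its position, and no step changes $y$. The final Heisenberg positions $\hat w_j$ of the ancillas thus satisfy
\begin{equation}
\hat w_j=\hat p_j+\Gamma_j(\hat y,\hat w_1,\dots,\hat w_{j-1}).
\label{program}
\end{equation}
The operators $\hat y,\hat p_1,\dots,\hat p_c$ commute, so we may treat them as classical random variables. Equation (\ref{program}) is an arithmetic program with vacuum noise added at each step.

The noise can be removed by a finite difference. Let $R_i(y)$ be complex quadratic forms whose real and imaginary parts have integer coefficients, let $h_i$ be positive integers, and put $h=\sum_ih_i$. Store a complex number in two ancillas. For an integer $\Lambda$, let the program load each $\Lambda R_i$ and then form $\prod_i(\Lambda R_i)^{h_i}$. Every loading and every complex multiplication takes two Fourier gates. By induction, a register that would hold a product of $e\ge1$ factors $\Lambda R_i$ in the absence of noise holds this product plus a polynomial of degree less than $e$ in $\Lambda$. Let $f(\Lambda)$ be the mean position of the ancilla that holds the real part of the result. It is a polynomial of degree at most $h$, and
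\begin{equation}
\frac1{h!}\sum_{\Lambda=0}^h(-1)^{h-\Lambda}\binom h\Lambda f(\Lambda)={\rm Re}\,\E\prod_iR_i(y)^{h_i}.
\label{difference}
\end{equation}
Errors of at most one in the values of $f$ change the left-hand side by at most $2^h/h!$, which is less than $1/2$ for $h\ge5$. If the right-hand side is an integer, $h+1$ instances of our task determine it exactly.

First, consider single photons. For two vacuum modes with positions $y$ and $y'$, the variable $u=y+iy'$ satisfies
\begin{equation}
\E\,u^m\bar u^n=\delta_{mn}\,n!.
\label{moments}
\end{equation}
If the two modes instead share one photon in the state $(\ket{1,0}+i\ket{0,1})/\sqrt2$, their wave function is $\pi^{-1/2}\zeta e^{-|\zeta|^2/2}$ with $\zeta=y+iy'$, and $\E\,\zeta^m\bar\zeta^n=\delta_{mn}(n+1)!$. Take one pair of each kind and set $\chi=\zeta+u$, $\chi'=\bar\zeta-\bar u$. Then
\begin{equation}
\E\,e^{\theta\chi+\theta'\chi'}=(1+\theta\theta')e^{\theta\theta'}\cdot e^{-\theta\theta'}=1+\theta\theta'.
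\end{equation}
Thus $\E\,\chi^m\chi'^{\,n}$ equals one if $m=n\in\{0,1\}$, and vanishes otherwise.

Given an $n\times n$ matrix $\omega$ of zeros and ones, take $n$ independent copies of these four modes and put $R=\sum_{i,j}\omega_{ij}\chi_i\chi'_j$. A term of $R^n$ has nonzero mean only if each $\chi_i$ and each $\chi'_j$ occurs exactly once. Hence
\begin{equation}
\E R^n=n!\,{\rm per}\,\omega.
\end{equation}
Repeated squaring forms $R^n$ with $c=O(\log n)$. Adding idle vacuum modes, we can arrange $c\le\log_2N$ with $N=\poly(n)$. Computing the permanent of a zero-one matrix is $\#$P-complete \cite{Valiant}, so Eq.~(\ref{difference}) gives the following.\\
{\bf Theorem 6}:\\
Consider elementary circuits with at most $\log_2N$ Fourier gates, acting on a product of vacuum modes and copies of $(\ket{1,0}+i\ket{0,1})/\sqrt2$. Computing the mean output position of one mode to within absolute error one is $\#$P-hard under polynomial-time Turing reductions.

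These inputs are tractable, so Theorems 2 and 4 apply to them, with an error measured in units of $\sigma$. That statistical error cannot be eliminated at comparable cost unless the permanent has a quasipolynomial-time algorithm.

Next, let all the modes start in the vacuum. We need a form of MacMahon's master theorem \cite{MacMahon}. Suppose that we are given finitely many nonzero vectors $m_j=(m_{j0},\dots,m_{j\ell})$ of nonnegative integers. For each $j$, take a separate directed cycle with $\sum_im_{ji}$ edges, and give $m_{ji}$ of its edges the colour $i$. Attach an independent variable $u_\nu$ obeying Eq.~(\ref{moments}) to every vertex $\nu$, and let $R_i$ be the sum of $\bar u_\nu u_{\nu'}$ over all edges $\nu\to\nu'$ of colour $i$.

Expand $\prod_iR_i^{h_i}$ by the multinomial theorem. A term that uses each edge $e$ exactly $n_e$ times has coefficient $\prod_ih_i!/\prod_en_e!$. By Eq.~(\ref{moments}), its mean vanishes unless $n_e$ takes a constant value $x_j$ on each cycle $j$. In that case the mean of the monomial is $\prod_en_e!$, which cancels the denominator. Therefore
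\begin{equation}
\E\prod_{i=0}^\ell R_i^{h_i}=\Big(\prod_{i=0}^\ell h_i!\Big)\,
\#\Big\{(x_j):\ x_j\in{\mathbb Z}_{\ge0},\ \sum_jx_jm_{ji}=h_i\ \text{for all }i\Big\}.
\label{cycles}
\end{equation}

We encode a 3-SAT formula with $n$ variables and clauses in total into such a system, starting with the usual reduction to exact cover. The universe has one element for each variable, each clause and each occurrence of a literal. For each variable and truth value there is a set consisting of the variable and the occurrences made false. For each clause and each nonempty subset of its occurrences there is a set consisting of the clause and that subset. An exact cover must choose an assignment and then, in each clause, precisely the true occurrences. Exact covers are thus in bijection with satisfying assignments. By adding new elements, each with its own singleton set, we make the size of the universe $\ell^2$ with $\ell=O(\sqrt n)$. There are $O(n)$ sets $S_j$.

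Label the elements by pairs $(i,e)$ with $1\le i\le\ell$ and $0\le e<\ell$, and put
\begin{equation}
m_{j0}=|S_j|,\quad h_0=\ell^2;\qquad m_{ji}=\sum_{e:\,(i,e)\in S_j}2^e,\quad h_i=2^\ell-1\quad(1\le i\le\ell).
\end{equation}
Packing many constraints into a few, and excluding carries by a total count, are devices from lower bounds for integer programming and subset sum \cite{Fomin,Cygan}. Every exact cover solves the system in Eq.~(\ref{cycles}). Conversely, take a solution, and let $\kappa_{ie}=\sum_{j:\,(i,e)\in S_j}x_j$. Then $\sum_e\kappa_{ie}2^e=2^\ell-1$ for each $i\ge1$. Merging two equal powers of two reduces the number of summands, and repeated merging ends at the binary expansion, which has $\ell$ summands. Hence $\sum_e\kappa_{ie}\ge\ell$, with equality only if $\kappa_{ie}=1$ for all $e$. The equation for $i=0$ reads $\sum_{i,e}\kappa_{ie}=\ell^2$ and forces equality for every $i$. The solution is thus an exact cover.

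It remains to count the resources. The product to be formed is
\begin{equation}
R_0^{\ell^2}\,(R_1R_2\cdots R_\ell)^{2^\ell-1}.
\end{equation}
Because $R_1,\dots,R_\ell$ share one exponent, this takes $\ell+1$ loadings and $O(\ell)$ multiplications, so $c=O(\ell)$. The number of modes, the number $h+1$ of instances, and the time needed to construct them and to evaluate Eq.~(\ref{difference}), are all $2^{O(\ell)}$. For $0<\epsilon\le1$, idle modes let us also arrange $c^{2-\epsilon}\le\log_2N$ with $N=2^{O(\ell^{2-\epsilon})}$. We have shown the following.\\
{\bf Theorem 7}:\\
Counting the satisfying assignments of a 3-SAT formula with $n$ variables and clauses reduces, in time $2^{O(\sqrt n)}$, to computing mean output positions to within absolute error one for elementary circuits with vacuum input, $N=2^{O(\sqrt n)}$ and $c=O(\sqrt n)$. In particular, fix $0<\epsilon\le1$, and suppose that this task can be solved in time $2^{O(c^{2-\epsilon})}\poly(N)$, or in polynomial time whenever $c\le(\log_2N)^{1/(2-\epsilon)}$. Then satisfying assignments can be counted in time $2^{O(n^{1-\epsilon/2})}$.

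The reduction is unconditional. We do not invoke the exponential time hypothesis, since a recent preprint announces a refutation of its counting version \cite{ETH}. Savings of logarithmic factors in the exponent, of the kind quoted there, fall far short of the power saving in Theorem 7, and we know of no algorithm that achieves the latter. Unless one exists, the power two in Theorem 5, and the power $1/2$ in the polynomial-time range $c=O(\sqrt{\log N})$, are both optimal.

\section{Comparison with earlier classical algorithms}

The algorithm of Ref.~\cite{BD} and ours both draw a position from $|\psi|^2$ and use only derivatives of the wave function at that point. Neither is affected by Wigner negativity. The ER algorithm needs just first derivatives, while ours needs the higher derivatives of condition (b). In return, the order in momentum is unrestricted and the variance is bounded by $\sigma^2$, whereas the ER variance can be infinite for a single photon. Our bound $K$ ignores cancellations between gates, which Ref.~\cite{BD} allows. If the evolved observable is known explicitly and has low order because of such cancellations, Theorem 1 can be applied to it directly.

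The closest result is Theorem 2 of Upreti and Chabaud \cite{UC}, who identified the mixing of position and momentum as a resource and called it symplectic coherence. Their circuits have the form (\ref{circuit}) with affine blocks and $g=2$. For Gaussian inputs and bounded $d$, Theorem 5 replaces their time $N^{d2^{c+1}}$ by $2^{O(c^2)}\poly(N)$ for the same task. The degree of the polynomial in $N$ no longer depends on $c$. At $c=\log_2N$, a bound exponential in $N$ becomes $N^{O(\log N)}$. For general inputs their method is exact once the input moments are supplied, while Theorems 2 and 4 give the lower cost with a statistical error. Polynomial-time exact computation at logarithmic $c$ is impossible for general inputs unless ${\rm P}={\rm P}^{\#{\rm P}}$, by Theorem 6. For the vacuum it would give a $2^{O(\sqrt n)}$ algorithm for 3-SAT, by Theorem 7. Corollary 3(ii) gives a setting in which logarithmically many rotations are efficient for estimation.

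B\"arligea {\it et al.} \cite{Barligea} compute expectation values exactly when the observable generates an invariant operator space of polynomial dimension, which includes a nilpotent family of phase gates. Cubic phases combined with momentum gates generate unbounded degree, and our algorithms require no such space. For Gaussian and cubic gates on the vacuum with no limit on $c$, expectation values of low-degree observables are computable in PSPACE \cite{CJMM}. Oh and Lim \cite{Oh} estimate mean values for non-Gaussian inputs and Gaussian dynamics with few adaptive measurements. Other recent methods are controlled by the number or strength of the non-Gaussian gates or layers \cite{Mele,Guseynov}, or rely on noise \cite{Backfire}. Several of these methods treat bounded observables or outcome probabilities, which we do not, and are complementary to ours.

Some of our ingredients are old. The local estimator \cite{Foulkes} and arithmetic on truncated series \cite{Griewank} are standard, as is expanding a propagator in powers of the kinetic term. Barvinok \cite{Barvinok} used determinantal generating functions to integrate polynomials in a fixed number of quadratic forms, and Eq.~(\ref{logZ}) is of that kind. What Eq.~(\ref{master}) adds is an exact reduction of the noncommutative $N$-mode evolution to finitely many coefficients of a function of $2(c+k)$ variables, to which these tools apply.

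\section{Conclusion and discussion}

A high order in momentum does not by itself make an expectation value hard to compute. An evolved observable of order at most $K$, produced by $c$ momentum gates, can be handled at a cost polynomial in $N$ and in the number of monomials of degree at most $2K$ in $2(c+k)$ variables. For tractable inputs this gives an estimator whose variance is no larger than that of a direct measurement. For Gaussian inputs and cubic phase gates it gives the exact value, in polynomial time up to $c=O(\sqrt{\log N})$. The contrast with the logarithmic number of Hadamard gates allowed for qubits has a simple origin in the proof of Theorem 7: with $O(\ell)$ Fourier gates one can raise $\ell$ quadratic forms to a power of $\ell$ bits, and so impose $\ell^2$ binary constraints.

Our hardness results concern absolute error, for circuits whose energy is not restricted, and the energy of Gaussian and cubic circuits can grow doubly exponentially with depth \cite{Energy}. They therefore do not establish a quantum speedup. They also leave open whether the Monte Carlo cost in Theorem 4, where the error is relative to $\sigma$, can be lowered to $2^{O(c)}\poly(N)$. A further open problem is to obtain a comparable bound for outcome probabilities, for which the series in Eq.~(\ref{master}) does not terminate.

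\end{document}
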